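\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A strengthened entropy power inequality\\ without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\small
\parbox{0.85\textwidth}{
\textbf{Abstract.} Toscani strengthened the entropy power inequality for two
log-concave densities by a factor defined through the heat flow. We prove a
strengthening in which one density satisfies a Poincar\'e inequality and the other
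is any density with finite variance and entropy. The remainder is an explicit
multiple of the relative entropy from the Gaussian, and the constant is independent
of the dimension and asymptotically optimal. The same argument gives a two-sided
estimate of the deficit for arbitrary covariance matrices, and extends the
Johnson--Barron rate in the entropic central limit theorem to all dimensions with no
change in the constant.

\medskip
\textbf{Keywords.} Entropy power inequality, Blachman--Stam inequality, Poincar\'e
inequality, Stein kernel.}
\end{center}

\section{Introduction}

For a random vector $X$ in $\R^n$, $n\ge1$, with density $f$ and covariance matrix
$\Sigma_X$, the entropy and the entropy power are
\[
H(X)=-\int_{\R^n}f\log f\,dx,\qquad N(X)=\exp\Big(\frac2nH(X)\Big).
\]
Throughout the paper, random vectors have a density, finite second moments and finite
entropy, and we translate them to have mean zero. We write $D(\cdot\|\cdot)$ for
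relative entropy, $Z$ for a standard Gaussian vector, and $X^*$ for a Gaussian vector
with covariance $\Sigma_X$. The non-Gaussianity of $X$ is measured by
\[
D(X)=D(X\|X^*)=H(X^*)-H(X).
\]
The letters $\lambda,\mu$ always denote positive numbers with $\lambda+\mu=1$. For
independent $X$ and $Y$, the entropy power inequality $N(X+Y)\ge N(X)+N(Y)$ of
Shannon and Stam \cite{Sha,Sta} is equivalent to the non-negativity of the deficit
\begin{equation}\label{deficit}
\delta_\lambda(X,Y)=H(\sqrt\lambda X+\sqrt\mu\,Y)-\lambda H(X)-\mu H(Y).
\end{equation}

Toscani \cite{Tos} proved that, when both densities are log-concave,
\begin{equation}\label{tos}
N(X+Y)\ge[N(X)+N(Y)]\,R(X,Y),
\end{equation}
with a factor $R\ge1$ that can equal $1$ only for Gaussian vectors. His proof rests
on a convolution inequality for the second-order functional
$J(X)=\int\tr[(\nabla^2\log f)^2]f\,dx$, which implies
\begin{equation}\label{tosJ}
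J(X+Y)^{-1/2}\ge J(X)^{-1/2}+J(Y)^{-1/2}.
\end{equation}
The logarithm of his factor is a double time integral along the heat flow. He left
two questions open: whether log-concavity is needed in the inequality for $J$, and
whether $R$ can be bounded below by a distance from the Gaussian densities.

We show that \eqref{tosJ} fails without log-concavity, but that the strengthening of
the entropy power inequality survives, in an explicit form, under a much weaker
hypothesis. Let $P(X)$ be the best constant in the Poincar\'e inequality
\begin{equation}\label{poinc}
\Var\phi(X)\le P(X)\,\E|\nabla\phi(X)|^2,
\end{equation}
and let $C(X)=P(\Sigma_X^{-1/2}X)\in[1,\infty]$ be its affine-invariant version. Our
main result is that, if $C(X)<\infty$, then for \emph{every} $Y$ independent of $X$
\begin{equation}\label{main}
\delta_\lambda(X,Y)\ge\frac{\lambda\mu}{\mu+\lambda C(X)}\,D(X).
\end{equation}
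The constant involves neither the dimension nor the law of $Y$. It is asymptotically
optimal both as $C(X)\to\infty$ and as $\lambda\to0$. In terms of entropy powers,
\eqref{main} gives
\begin{equation}\label{mainN}
N(X+Y)\ge N(X)^{1-\theta}N(X^*)^{\theta}+N(Y),\qquad
\theta=\frac{N(Y)}{N(Y)+C(X)N(X^*)}.
\end{equation}

If $C=\max\{C(X),C(Y)\}$ is finite, we also capture the mismatch between the
covariance matrices. Put
\[
\Gamma(X,Y)=\pi e\,\det\Big(\frac{\Sigma_X}{N(X)}+\frac{\Sigma_Y}{N(Y)}\Big)^{1/n}.
\]
With $\lambda=N(X)/(N(X)+N(Y))$, we prove
\begin{equation}\label{two}
\Gamma(X,Y)^{2\lambda\mu/(1+4C)}\le\frac{N(X+Y)}{N(X)+N(Y)}\le\Gamma(X,Y)^2 .
\end{equation}
Here $n\log\Gamma$ is the least possible sum of the relative entropies of
$X/\sqrt\lambda$ and $Y/\sqrt\mu$ with respect to a common Gaussian. The left side of
\eqref{two} is therefore an admissible factor in \eqref{tos} of the kind Toscani asked
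for. The right side shows that no admissible factor exceeds $\Gamma^2$.

The method also applies to many summands. If $X_1,\dots,X_m$ are independent copies of
$X$, then in every dimension
\begin{equation}\label{clt}
D\Big(\frac{X_1+\dots+X_m}{\sqrt m}\Big)\le\frac{2C(X)}{m-1+2C(X)}\,D(X).
\end{equation}

Inequalities of this type begin with Ball, Barthe and Naor \cite{BBN}, who proved
\eqref{main} for $n=1$, $\lambda=1/2$ and $Y$ a copy of $X$. Ball and Nguyen \cite{BN}
obtained a version of their result in $\R^n$ for log-concave vectors, and Bizeul
\cite{Biz} showed that
$\delta_\lambda\ge\frac{\lambda\mu}{4C}(D(X)+D(Y))$ for two log-concave vectors with
the same covariance. Both of these proofs go through $J$. Courtade, Fathi and Pananjady
\cite{CFP1} answered Toscani's second question in Wasserstein distance for uniformly
log-concave densities, and asked whether a spectral gap could replace the convexity
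hypothesis. Eldan and Mikulincer \cite{EM} treated log-concave vectors with different
covariances in relative entropy. Their constant decays like the inverse cube of the
Poincar\'e constants and degenerates with the smallest eigenvalues of $\Sigma_X$ and
$\Sigma_Y$. Theorem \ref{ent2} below has the first power in place of the cube, does
not involve these eigenvalues, and does not assume log-concavity.

For Gaussian $Y$, a bound of the form \eqref{main} is already known without
log-concavity \cite[Theorem 5]{EM}, with a constant that is better in that special
case when $C(X)$ is large. It goes back to Fathi, Indrei and Ledoux \cite{FIL}. If no
hypothesis is placed on either vector, stability in relative entropy is false
\cite{CFP1}, although qualitative stability in $L^1$ holds \cite{EGK}.

For $n=1$, inequality \eqref{clt} is due to Johnson and Barron \cite{JB} and to
Artstein, Ball, Barthe and Naor \cite{ABBN}. Deng, Wang and Xu \cite{DWX} recently
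extended it to $\R^n$ with $nC(X)$ in place of $C(X)$. For log-concave $X$, Maitre
\cite{Mai} bounded the left side by a universal multiple of
$m^{-1}\min\{1+\log^2(en)D(X),\,n\}$, and raised the problem of bounding it by a
universal multiple of $D(X)/m$.

Every log-concave vector has $C(X)<\infty$, and in fact $C(X)\le c\log(n+1)$ with $c$
universal \cite{Kla}. Recent preprints on the Kannan--Lov\'asz--Simonovits conjecture
give a universal bound \cite{BKL}, with the value $C(X)\le25$ in \cite{BK}. None of our
proofs uses these results. Combined with them, \eqref{main}--\eqref{clt} hold for all
log-concave vectors with universal constants. In particular, \eqref{clt} then gives
the bound sought in \cite{Mai}.

The proofs stay at the level of Fisher information. We add to Blachman's
representation of the score of a sum \cite{Bla} a correction that does not change its
projection, in the spirit of the variational formula of \cite{BBN}. The correction
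contains the product of a Stein kernel of one summand with the score of another. Such
products were used by Nourdin, Peccati and Swan \cite{NPS}, and the kernel is the one
constructed in \cite{CFP2}. We add two observations. First, this kernel satisfies a
matrix bound in terms of the gap in the Cram\'er--Rao inequality. Second, a score is a
gradient, so the kernel may be transposed in the product, and it is the transposed
product that the matrix bound controls.

Section \ref{sec2} contains the inequalities for Fisher information, first on the line
and then in $\R^n$, and ends with the results on $J$. In Section \ref{sec3} we
integrate them to obtain \eqref{main}--\eqref{clt}, and we examine the constant in
\eqref{main}.

\section{New inequalities for convolutions}\label{sec2}

\subsection{Poincar\'e constants and scores}

A \emph{test function} is a $C^\infty$ function on $\R^n$ with bounded gradient, and
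\eqref{poinc} is understood for such functions. Inequalities between symmetric
matrices refer to the positive semi-definite order, and $\|\cdot\|$ is the operator
norm. Linear test functions and a change of variables give
\begin{equation}\label{PC}
\|\Sigma_X\|\le P(X)\le\|\Sigma_X\|\,C(X).
\end{equation}
We call $X$ \emph{isotropic} if $\Sigma_X$ is the identity matrix $I_n$.

We call $X$ \emph{regular} if it has the law of $X_0+G$, where $X_0$ is square
integrable (possibly without a density) and $G$ is an independent non-degenerate
Gaussian vector. Regularity is preserved by invertible linear maps and by independent
sums. It costs nothing in the end, since Section \ref{sec3} uses the results of this
section only after Gaussian smoothing.

A regular vector has a smooth positive density $f$. Its score
$\rho_X=\nabla\log f(X)$ equals $-\E[\Sigma_G^{-1}G\,|\,X]$, so it is square
integrable, and Gaussian integration by parts gives
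\begin{equation}\label{score}
\E[\phi(X)\rho_X]=-\E\nabla\phi(X)
\end{equation}
for all test functions. In particular $\E\rho_X=0$ and $\E[\rho_XX^T]=-I_n$, so the
Fisher matrix $F_X=\E[\rho_X\rho_X^T]$ is invertible. The Fisher information and its
version relative to $Z$ are
\begin{equation}\label{rel}
I(X)=\tr F_X,\qquad \cI(X)=\E|\rho_X+X|^2=I(X)-2n+\tr\Sigma_X .
\end{equation}

Let $S$ be regular, with density $k$. We say that a square-integrable random vector
$\Theta$, defined on the same probability space, \emph{represents the score} of $S$ if
\[
\E[\Theta\cdot\nabla\psi(S)]=-\E\Delta\psi(S)\qquad\text{for all }\psi\in C_c^\infty(\R^n).
\]
By \eqref{score}, this says that $\Theta-\rho_S$ is orthogonal in $L^2$ to every
$\nabla\psi(S)$. Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and take
\[
\psi(x)=\chi(x/r)\,\ell\tanh\big(\ell^{-1}\log k(x)\big).
\]
As $r\to\infty$ and then $\ell\to\infty$, dominated convergence shows that
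$\nabla\psi(S)\to\rho_S$ in $L^2$. Hence $I(S)=\E[\Theta\cdot\rho_S]$, and the
Cauchy--Schwarz inequality yields the following standard fact.

\begin{lem}\label{lemrep}
If $S$ is regular and $\Theta$ represents its score, then $I(S)\le\E|\Theta|^2$.
\end{lem}

Now let $X$ be regular with $P(X)<\infty$, and define
\[
Q_X=\Sigma_X-F_X^{-1},\qquad \xi_X=X+F_X^{-1}\rho_X,\qquad
u_X=\xi_X+Q_X\rho_X=X+\Sigma_X\rho_X .
\]
From $\E[\rho_XX^T]=-I_n$ we get
\begin{equation}\label{xi}
\E\xi_X=0,\qquad \E[\xi_X\rho_X^T]=0,\qquad \E[\xi_X\xi_X^T]=\E[\xi_XX^T]=Q_X .
\end{equation}
Thus $Q_X\ge0$, which is the Cram\'er--Rao inequality. For $z\in\R^n$ and a test
function $\phi$, \eqref{poinc} and \eqref{xi} give
\[
\big(\E[(z\cdot\xi_X)\,\phi(X)]\big)^2\le P(X)\,(z\cdot Q_Xz)\,\E|\nabla\phi(X)|^2 .
\]
We argue as in \cite{CFP2}. By the Riesz representation theorem, the $L^2$-closure of
the space of all $\nabla\phi(X)$ contains a unique $v_z$ such that
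$\E[(z\cdot\xi_X)\phi(X)]=\E[v_z\cdot\nabla\phi(X)]$ for every $\phi$, and
$\E|v_z|^2\le P(X)\,z\cdot Q_Xz$. By uniqueness $v_z$ is linear in $z$, so $v_z=Vz$ for
a random matrix $V$ that is a function of $X$. Therefore
\[
\E[\phi(X)\xi_X]=\E[V^T\nabla\phi(X)],\qquad \E[V^TV]\le P(X)Q_X .
\]
Taking $\phi$ linear and using \eqref{xi} shows that $\E V=Q_X$. Setting $W_X=V-Q_X$
and applying \eqref{score} to the term $Q_X\rho_X$ in $u_X$, we obtain the next lemma.

\begin{lem}\label{lemW}
Let $X$ be regular with $P(X)<\infty$. There is a square-integrable $n\times n$ random
matrix $W_X$, a function of $X$, such that
\begin{equation}\label{Wid}
\E[\phi(X)u_X]=\E[W_X^T\nabla\phi(X)]
\end{equation}
for all test functions, and
\begin{equation}\label{Wbd}
\E W_X=0,\qquad \E[W_X^TW_X]\le P(X)Q_X-Q_X^2 .
\end{equation}
\end{lem}

Identity \eqref{Wid} says that $\Sigma_X+W_X^T$ is a Stein kernel of $X$. We do not
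assume that it is symmetric.

\subsection{The one-dimensional case}

The mechanism is easiest to see for $n=1$. Let $X$ and $Y$ be independent and regular,
with $P(X)<\infty$, and let $S=X+Y$. Applying \eqref{score} to one variable with the
other held fixed shows that both $\rho_X$ and $\rho_Y$ represent the score of $S$.
Lemma \ref{lemW} supplies a third representative. Indeed, by \eqref{Wid} in the
variable $X$ and \eqref{score} in the variable $Y$,
\[
\E[u_X\psi'(S)]=\E[W_X\psi''(S)]=-\E[W_X\rho_Y\psi'(S)] .
\]
So, if $Q_X>0$, the score of $S$ is also represented by
\[
\Theta=\rho_X-\frac{u_X+W_X\rho_Y}{Q_X}=-\frac{\xi_X+W_X\rho_Y}{Q_X}.
\]
By \eqref{xi}, \eqref{Wbd} and independence, the variables $\rho_X$, $\rho_Y$,
$\Theta$ are pairwise orthogonal, and
\[
\E\Theta^2=\frac{Q_X+I(Y)\,\E W_X^2}{Q_X^2}\le\frac{1+P(X)I(Y)}{Q_X}.
\]
We average the three representatives with weights inversely proportional to their
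second moments and apply Lemma \ref{lemrep}. If $Q_X=0$ we use only the first two.
This proves the following refinement of the Blachman--Stam inequality.

\begin{thm}\label{fish0}
Let $X,Y$ be independent regular random variables with $P(X)<\infty$. Then
\[
\frac1{I(X+Y)}\ge\frac1{I(X)}+\frac1{I(Y)}+\frac{\Var X-1/I(X)}{1+P(X)I(Y)} .
\]
\end{thm}

\subsection{The general case}

Let $X_1,\dots,X_m$, $m\ge2$, be independent regular vectors in $\R^n$. Let
$a_1,\dots,a_m$ be non-zero numbers with $\sum a_i^2=1$, and put $S=\sum a_iX_i$. We
abbreviate $\rho_{X_i}$ to $\rho_i$, and similarly for the other objects. By
\eqref{score}, the vector $U=\sum a_i\rho_i$ represents the score of $S$, and
$\E|U|^2=\sum a_i^2I(X_i)$.

Call a square-integrable random vector $T$ \emph{null} if $\E[T\cdot\nabla\psi(S)]=0$
for all $\psi\in C_c^\infty(\R^n)$. In that case $U-sT$ represents the score for every
$s\in\R$, and Lemma \ref{lemrep} gives
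\begin{equation}\label{var}
\sum_ia_i^2I(X_i)-I(S)\ge2s\,\E[U\cdot T]-s^2\,\E|T|^2 .
\end{equation}

We need two families of null vectors. Fix $i\ne j$. For a constant matrix $M$,
\eqref{score} gives
\[
\E[M\rho_i\cdot\nabla\psi(S)]=-a_i\sum_{k,l}M_{kl}\,\E\,\partial_l\partial_k\psi(S).
\]
If $P(X_i)<\infty$, then \eqref{Wid} in the variable $X_i$ and \eqref{score} in the
variable $X_j$ give, respectively,
\begin{align*}
\E[u_i\cdot\nabla\psi(S)]&=a_i\sum_{k,l}\E\big[(W_i)_{kl}\,\partial_k\partial_l\psi(S)\big],\\
\E[W_i\rho_j\cdot\nabla\psi(S)]&=-a_j\sum_{k,l}\E\big[(W_i)_{kl}\,\partial_l\partial_k\psi(S)\big].
\end{align*}
The last two sums agree because the Hessian of $\psi$ is symmetric. We have shown:

\begin{lem}\label{lemnull}
For $i\ne j$ and any constant matrix $M$, the vector $M(a_j\rho_i-a_i\rho_j)$ is null.
If $P(X_i)<\infty$, the vector $a_ju_i+a_iW_i\rho_j$ is null as well.
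\end{lem}

By independence,
\begin{equation}\label{norm}
\E|W_i\rho_j|^2=\tr\big(\E[W_i^TW_i]\,F_j\big).
\end{equation}
Moreover, since $\E W_i=0$ and $\E\rho_j=0$, the vector $W_i\rho_j$ is orthogonal to
every square-integrable function of $(X_1,\dots,X_m)$ that omits at least one of the
variables $X_i,X_j$. We use this orthogonality repeatedly below.

\begin{rem}
The vector $a_ju_i+a_iW_i^T\rho_j$ is orthogonal to all functions of $S$, not only to
gradients; this is the type of identity found in \cite{NPS}. Its norm, however,
involves $\E[W_iW_i^T]$, and \eqref{Wbd} controls only the trace of that matrix.
Testing against gradients alone lets us use $W_i$ in place of $W_i^T$, so that
\eqref{Wbd} enters \eqref{norm} as a matrix inequality. This is why no factor $n$
appears.
\end{rem}

We first take two summands, $S=aX+bY$ with $a=\sqrt\lambda$ and $b=\sqrt\mu$. Suppose
that $X$ is isotropic with $P=P(X)<\infty$, and assume nothing about $Y$ beyond
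regularity. Write $Q=Q_X=I_n-F_X^{-1}$ and $q=\tr(QF_Y)$, and note that
\[
\E|u_X|^2=\tr(QF_X)=\cI(X).
\]
For $0\le\nu\le1$, Lemma \ref{lemnull} provides the null vector
\begin{align*}
T&=bu_X+aW_X\rho_Y-\nu Q(b\rho_X-a\rho_Y)\\
 &=b\big(\xi_X+(1-\nu)Q\rho_X\big)+a\,(W_X+\nu Q)\rho_Y .
\end{align*}
From \eqref{xi} and $\E W_X=0$,
\[
\E[U\cdot T]=ab\,\big[(1-\nu)\cI(X)+\nu q\big].
\]
The two terms in the last expression for $T$ are orthogonal. Since $\xi_X$ is
orthogonal to $Q\rho_X$, we have $\E|\xi_X+(1-\nu)Q\rho_X|^2\le\E|u_X|^2$. By
\eqref{Wbd},
\[
\E\big[(W_X+\nu Q)^T(W_X+\nu Q)\big]\le PQ-(1-\nu^2)Q^2\le PQ .
\]
Consequently $\E|T|^2\le\mu\,\cI(X)+\lambda Pq$. With $s=ab\,\tau$, the right side of
\eqref{var} is at least
\[
\lambda\mu\Big\{\big[2\tau(1-\nu)-\tau^2\mu\big]\cI(X)+\big[2\tau\nu-\tau^2\lambda P\big]q\Big\}.
\]
The law of $Y$ enters only through $q$. Choose $\tau=1/(\mu+\lambda P)$ and
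$\nu=\tau\lambda P/2\le1/2$. Then the second square bracket vanishes and the first
equals $\tau$, which proves the central estimate of the paper.

\begin{thm}\label{fish1}
Let $X,Y$ be independent regular vectors in $\R^n$, with $X$ isotropic and
$P(X)<\infty$. Then
\begin{equation}\label{f1}
\lambda I(X)+\mu I(Y)-I(\sqrt\lambda X+\sqrt\mu\,Y)\ge
\frac{\lambda\mu}{\mu+\lambda P(X)}\,\cI(X).
\end{equation}
\end{thm}

\begin{rem}
For $Y=Z$, \eqref{f1} is the improved decay of Fisher information along the
Ornstein--Uhlenbeck semigroup found in \cite{FIL}. Theorem \ref{fish1} shows that the
same constant works for every $Y$.
\end{rem}

Next, let $X$ and $Y$ have covariance matrices $A$ and $B$ with $A+B=2I_n$, and suppose
that $P(X),P(Y)\le P<\infty$. By \eqref{rel},
\[
\mathcal K:=\cI(X)+\cI(Y)=I(X)+I(Y)-2n .
\]
The matrices $F_X^{-1}F_Y$ and $F_Y^{-1}F_X$ are inverse to each other and have
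positive eigenvalues, so their traces add up to at least $2n$. Hence \eqref{Wbd} and
\eqref{norm} give
\begin{equation}\label{cross}
\begin{aligned}
\E|W_X\rho_Y|^2+\E|W_Y\rho_X|^2&\le P\tr(Q_XF_Y+Q_YF_X)\\
&\le P\big[\tr(AF_Y+BF_X)-2n\big].
\end{aligned}
\end{equation}
If $A=B=I_n$, the last bracket equals $\mathcal K$. In general $\tr(AF_X)\ge n$ and
$\tr(BF_Y)\ge n$, because $Q_X,Q_Y\ge0$, and so
\[
\tr(AF_Y+BF_X)-2n=2I(X)+2I(Y)-\tr(AF_X)-\tr(BF_Y)-2n\le2\mathcal K .
\]
This time we use the null vector
\begin{align*}
T&=(bu_X+aW_X\rho_Y)+(au_Y+bW_Y\rho_X)+(I_n-A)(b\rho_X-a\rho_Y)\\
 &=b(X+\rho_X)+a(Y+\rho_Y)+(aW_X\rho_Y+bW_Y\rho_X),
\end{align*}
where the second line follows from $A+B=2I_n$. Its three terms are pairwise
orthogonal, and $|aW_X\rho_Y+bW_Y\rho_X|^2\le|W_X\rho_Y|^2+|W_Y\rho_X|^2$ because
$a^2+b^2=1$. Therefore
\[
\E[U\cdot T]=ab\,\mathcal K,\qquad \E|T|^2\le(1+2P)\,\mathcal K,
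\]
and $1+2P$ may be replaced by $\max\{\lambda,\mu\}+P$ when $A=B$. Optimizing
\eqref{var} in $s$ gives the second estimate.

\begin{thm}\label{fish2}
Let $X,Y$ be independent regular vectors in $\R^n$ with $\Sigma_X+\Sigma_Y=2I_n$ and
$P(X),P(Y)\le P<\infty$. Then
\[
\lambda I(X)+\mu I(Y)-I(\sqrt\lambda X+\sqrt\mu\,Y)\ge
\frac{\lambda\mu}{1+2P}\,\big[\cI(X)+\cI(Y)\big].
\]
If both vectors are isotropic, $1+2P$ can be replaced by $\max\{\lambda,\mu\}+P$.
\end{thm}

Finally we return to $m$ summands, all isotropic and with $P(X_i)\le P<\infty$. Set
\[
\lambda_i=a_i^2,\qquad\alpha=\sum_i\lambda_i^2,\qquad\beta=\sum_i\lambda_i^3,\qquad
\cI_i=\cI(X_i),\qquad\bar\cI=\sum_i\lambda_i\cI_i ,
\]
and consider the null vector
\begin{align*}
T&=\sum_{i\ne j}a_ia_j\,(a_ju_i+a_iW_i\rho_j)\\
 &=\sum_ia_i(1-\lambda_i)u_i+\sum_{i<j}a_ia_j\,(a_iW_i\rho_j+a_jW_j\rho_i).
\end{align*}
The summands in the second line are pairwise orthogonal. By the Cauchy--Schwarz
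inequality and the isotropic case of \eqref{cross},
\begin{align*}
\E[U\cdot T]&=\sum_i\lambda_i(1-\lambda_i)\,\cI_i,\\
\E|T|^2&\le\sum_i\lambda_i(1-\lambda_i)^2\,\cI_i
 +P\sum_{i<j}\lambda_i\lambda_j(\lambda_i+\lambda_j)(\cI_i+\cI_j).
\end{align*}
Suppose that all the $\cI_i$ are equal or that all the $\lambda_i$ are equal. In either
case the right sides do not change when each $\cI_i$ is replaced by $\bar\cI$. Thus
$\E[U\cdot T]=(1-\alpha)\bar\cI$ and
\[
\E|T|^2\le\big[1-2\alpha+\beta+2P(\alpha-\beta)\big]\bar\cI
\le(1-\alpha)(1-\alpha+2P\alpha)\,\bar\cI ,
\]
where the last step uses $\beta\ge\alpha^2$ and $P\ge1$. The left side of \eqref{var}
equals $\bar\cI-\cI(S)$, and the choice $s=1/(1-\alpha+2P\alpha)$ gives the third
estimate.

\begin{thm}\label{fish3}
Let $X_1,\dots,X_m$ be independent, regular and isotropic vectors in $\R^n$ with
$P(X_i)\le P<\infty$. Let $\sum a_i^2=1$ and $\alpha=\sum a_i^4$. If the $X_i$ are
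identically distributed, or if $a_i^2=1/m$ for all $i$, then
\[
\cI\Big(\sum_ia_iX_i\Big)\le\frac{2P\alpha}{1-\alpha+2P\alpha}\sum_ia_i^2\,\cI(X_i).
\]
\end{thm}

\subsection{The second-order functional}

Theorem \ref{fish1} also sharpens Toscani's convolution inequality for $J$. Let $X,Y$
be independent, regular and log-concave, let $S=\sqrt\lambda X+\sqrt\mu\,Y$, and write
$\Psi_X=-\nabla^2\log f(X)$. With $G$ as in the definition of regularity, the function
$f(x)\exp(x\cdot\Sigma_G^{-1}x/2)$ is a Laplace transform and hence log-convex, so
$0\le\Psi_X\le\Sigma_G^{-1}$. We may therefore apply \eqref{score} to the components
of $\nabla\log f$, which gives $\E\Psi_X=F_X$. The same holds for $Y$ and $S$.

We start from the pointwise inequality
\[
0\le\Psi_S\le\Lambda:=\E[\lambda\Psi_X+\mu\Psi_Y\,|\,S],
\]
proved in \cite[Section 2.3]{Tos}; see also \cite{BN,Biz}. It implies
\[
\tr\Lambda^2-\tr\Psi_S^2=\tr(\Lambda-\Psi_S)^2+2\tr\big[\Psi_S(\Lambda-\Psi_S)\big]
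\ge\tr(\Lambda-\Psi_S)^2 .
\]
Put $\mathcal E=\E[\Lambda-\Psi_S]=\lambda F_X+\mu F_Y-F_S$. Taking expectations and
using the Jensen and Cauchy--Schwarz inequalities, we get
\[
\E\tr(\lambda\Psi_X+\mu\Psi_Y)^2-J(S)\ge\tr\mathcal E^2\ge
\frac{[\tr(\Sigma_X\mathcal E)]^2}{\tr\Sigma_X^2}.
\]
Now $\tr(\Sigma_X\mathcal E)$ is the left side of \eqref{f1} for the pair
$\Sigma_X^{-1/2}X$, $\Sigma_X^{-1/2}Y$. Expanding the square on the left by
independence, we arrive at the following statement.

\begin{cor}\label{corJ}
For independent, regular and log-concave vectors $X,Y$ in $\R^n$,
\begin{align*}
J(\sqrt\lambda X+\sqrt\mu\,Y)\le{}&\lambda^2J(X)+\mu^2J(Y)+2\lambda\mu\tr(F_XF_Y)\\
&-\frac1{\tr\Sigma_X^2}
\left(\frac{\lambda\mu\,[\tr(\Sigma_XF_X)-n]}{\mu+\lambda C(X)}\right)^2 .
\end{align*}
\end{cor}

Without the last term, this is the convolution inequality of \cite{Tos} after
rescaling. The last term is non-zero unless $X$ is Gaussian.

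\begin{rem}\label{counter}
In the inequalities for $J$, log-concavity cannot be replaced by a Poincar\'e
inequality. Let $n=1$, let $\epsilon$ be a uniform random sign independent of $Z$, and
put $S=\epsilon+\sqrt t\,Z$. Its density $k$ is proportional to
$e^{-x^2/2t}\cosh(x/t)$, so $-(\log k)''=t^{-1}-t^{-2}\sech^2(x/t)$. Substituting
$x=ty$, we find
\[
J(S)-\frac1{t^2}=c_t\int_\R e^{-ty^2/2}\big(\sech^3y-2t\sech y\big)\,dy
\]
with $c_t>0$. The integral tends to $\pi/2$ as $t\to0$. Fix $t$ for which it is
positive, and then $r\in(0,t)$ with $J(S)>(t-r)^{-2}$. Let $X=\epsilon+\sqrt r\,Z$,
and let $Y$ be an independent Gaussian variable of variance $t-r$. Then
\[
J(X+Y)=J(S)>J(Y).
\]
This violates \eqref{tosJ}. It also violates Toscani's convolution inequality, since
his derivation of \eqref{tosJ} from that inequality does not use log-concavity. On the
other hand $P(X)<\infty$, because the density of $X$ lies between two constant
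multiples of the log-concave function $\exp\{-(|x|-1)_+^2/2r\}$.
\end{rem}

\section{The strengthened entropy power inequality}\label{sec3}

From now on the vectors need not be regular. For $t>0$ let
\[
X(t)=e^{-t}X+\sqrt{1-e^{-2t}}\,Z,
\]
with $Z$ independent of $X$. This vector is regular and has covariance
$e^{-2t}\Sigma_X+(1-e^{-2t})I_n$. We use two classical facts. The first is the
integrated de Bruijn identity \cite{Bar,CS}, valid for every density with finite
second moments:
\begin{equation}\label{debruijn}
D(X\|Z)=\int_0^\infty\cI(X(t))\,dt .
\end{equation}
The second is that the Poincar\'e constant is subadditive on independent sums
\cite{BU}. Since $P(Z)=1$, this gives
\begin{equation}\label{Pt}
P(X(t))\le e^{-2t}P(X)+1-e^{-2t}\le\max\{P(X),1\}.
\end{equation}

Let $S=\sum a_iX_i$ with independent $X_i$ and $\sum a_i^2=1$. If the $X_i(t)$ are
built from independent Gaussian vectors, then $\sum a_iX_i(t)$ has the law of $S(t)$.
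Apply \eqref{debruijn} to $S$ and to each $X_i$. All the integrals are finite, and the
second-moment terms cancel because $\E|S|^2=\sum a_i^2\E|X_i|^2$. We obtain
\begin{equation}\label{integ}
H(S)-\sum_ia_i^2H(X_i)=\int_0^\infty\Big[\sum_ia_i^2I(X_i(t))-I(S(t))\Big]dt .
\end{equation}

The quantities $\delta_\lambda(X,Y)$, $D(X)$ and $C(X)$ do not change when one
invertible linear map is applied to both vectors. To prove \eqref{main} we may
therefore assume that $X$ is isotropic. Then $X(t)$ is isotropic, and
$P(X(t))\le C(X)$ by \eqref{Pt}. Inserting Theorem \ref{fish1} in \eqref{integ} gives
\[
\delta_\lambda(X,Y)\ge\frac{\lambda\mu}{\mu+\lambda C(X)}\int_0^\infty\cI(X(t))\,dt
=\frac{\lambda\mu}{\mu+\lambda C(X)}\,D(X).
\]

To deduce \eqref{mainN}, let $\theta$ be as defined there and put
\[
N_\theta=N(X)^{1-\theta}N(X^*)^\theta=N(X)\,e^{2\theta D(X)/n},\qquad
\lambda=\frac{N_\theta}{N_\theta+N(Y)} .
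\]
Since $N_\theta\le N(X^*)$,
\[
\frac\mu{\mu+\lambda C(X)}=\frac{N(Y)}{N(Y)+C(X)N_\theta}\ge\theta .
\]
Applying \eqref{main} to $X/\sqrt\lambda$ and $Y/\sqrt\mu$ and exponentiating, we get
\[
N(X+Y)\ge\Big(\frac{N_\theta}\lambda\Big)^\lambda\Big(\frac{N(Y)}\mu\Big)^\mu
=N_\theta+N(Y).
\]
This completes the proof of the main result.

\begin{thm}\label{ent1}
Let $X,Y$ be independent random vectors in $\R^n$ with densities, finite second
moments and finite entropies, and suppose that $C(X)<\infty$. Then, for
$0<\lambda<1$ and $\mu=1-\lambda$,
\[
H(\sqrt\lambda X+\sqrt\mu\,Y)\ge\lambda H(X)+\mu H(Y)+
\frac{\lambda\mu}{\mu+\lambda C(X)}\,D(X).
\]
Moreover, the strengthened entropy power inequality \eqref{mainN} holds.
\end{thm}

We now test the constant. For $K>3$, let $c(\lambda,K)$ be the largest number such
that $\delta_\lambda(X,Y)\ge c(\lambda,K)D(X)$ in every dimension, for all $Y$ and all
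$X$ with $C(X)\le K$. Put $\eta=1/(K-1)<1/2$. For small $\varepsilon>0$, let $Y$ be
uniform on $[-\varepsilon/2,\varepsilon/2]$ and let $X$ have the density
\[
f(x)=\frac\eta2\,\mathbf 1_{\{|x|\le1\}}
+\frac{1-\eta}{2\varepsilon}\,\mathbf 1_{\{1-\varepsilon\le|x|\le1\}} .
\]
For every test function,
\[
\Var\phi(X)\le\frac14\Big(\int_{-1}^1|\phi'|\,dx\Big)^2
\le\frac12\int_{-1}^1(\phi')^2dx\le\frac1\eta\,\E\,\phi'(X)^2 .
\]
As $\varepsilon\to0$ we have $\Var X\to1-2\eta/3$, and so
\[
\limsup_{\varepsilon\to0}C(X)\le\frac1\eta+\frac2{3-2\eta}<K .
\]
Write $L=\log(1/\varepsilon)$. Direct computation gives $H(Y)=-L$ and
$H(X)=-(1-\eta)L+O(1)$, hence $D(X)=(1-\eta)L+O(1)$. The law of
$\sqrt\lambda X+\sqrt\mu\,Y$ is a mixture, with weights $\eta$ and $1-\eta$, of two
laws carried by sets of measure at most $3$ and $4\varepsilon$. Its entropy is
therefore at most $\log2+\eta\log3+(1-\eta)\log(4\varepsilon)$. It follows that
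$\delta_\lambda(X,Y)\le\mu\eta L+O(1)$, and letting $\varepsilon\to0$ gives
\[
c(\lambda,K)\le\frac{\mu\eta}{1-\eta}=\frac\mu{K-2}.
\]
If instead we pair the same $X$ with an independent $Y$ distributed as $X^*$, then
$\delta_\lambda(X,Y)\le\lambda D(X)$, since the Gaussian maximizes entropy at fixed
variance. Together with Theorem \ref{ent1}, these examples prove the following.

\begin{cor}\label{sharp}
For $K>3$ and $0<\lambda<1$,
\[
\frac{\lambda\mu}{\mu+\lambda K}\le c(\lambda,K)\le\min\Big\{\lambda,\frac\mu{K-2}\Big\}.
\]
The ratio of the two bounds tends to $1$ as $K\to\infty$ with $\lambda$ fixed, and as
$\lambda\to0$ with $K$ fixed.
\end{cor}

We turn to the case in which $C=\max\{C(X),C(Y)\}$ is finite. The distance of the pair
from the equality cases of $\delta_\lambda\ge0$ is measured by
\[
\cD(X,Y)=\min_G\big[D(X\|G)+D(Y\|G)\big],
\]
the minimum being over centered Gaussian vectors. The expression in brackets equals
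\[
\log\det(2\pi\Sigma_G)+\tfrac12\tr\big[\Sigma_G^{-1}(\Sigma_X+\Sigma_Y)\big]-H(X)-H(Y),
\]
which is smallest for $\Sigma_G=(\Sigma_X+\Sigma_Y)/2$. Thus
\begin{equation}\label{Dform}
\cD(X,Y)=\log\det\big(\pi e(\Sigma_X+\Sigma_Y)\big)-H(X)-H(Y).
\end{equation}
Like $\delta_\lambda$ and $C$, this quantity is invariant under a common invertible
linear map. We may therefore assume that $\Sigma_X+\Sigma_Y=2I_n$, and the minimizer
is then $Z$. By \eqref{PC}, the number $P=\max\{P(X),P(Y)\}$ satisfies $1\le P\le2C$.
The vectors $X(t),Y(t)$ obey the same normalization, and their Poincar\'e constants
are at most $P$ by \eqref{Pt}. So Theorem \ref{fish2} can be inserted in \eqref{integ},
and \eqref{debruijn} identifies the resulting integral as $\cD(X,Y)$. In the opposite
direction,
\[
\delta_\lambda(X,Y)=\lambda D(X\|Z)+\mu D(Y\|Z)-D(\sqrt\lambda X+\sqrt\mu\,Y\,\|\,Z)
\le\cD(X,Y).
\]
Finally, for an arbitrary pair take $\lambda=N(X)/(N(X)+N(Y))$. The vectors
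$\tilde X=X/\sqrt\lambda$ and $\tilde Y=Y/\sqrt\mu$ both have entropy power
$N(X)+N(Y)$, so \eqref{deficit} and \eqref{Dform} give
\[
\delta_\lambda(\tilde X,\tilde Y)=\frac n2\log\frac{N(X+Y)}{N(X)+N(Y)},\qquad
\cD(\tilde X,\tilde Y)=n\log\Gamma(X,Y).
\]
We collect these conclusions.

\begin{thm}\label{ent2}
Let $X,Y$ be independent centered random vectors in $\R^n$ with finite entropies and
$C=\max\{C(X),C(Y)\}<\infty$. Then
\[
\frac{\lambda\mu}{1+4C}\,\cD(X,Y)\le\delta_\lambda(X,Y)\le\cD(X,Y),
\]
and \eqref{two} holds. If $\Sigma_X+\Sigma_Y=2I_n$, the denominator $1+4C$ can be
replaced by $1+2\max\{P(X),P(Y)\}$. If $\Sigma_X=\Sigma_Y$, it can be replaced by
$\max\{\lambda,\mu\}+C$.
\end{thm}

\begin{rem}
The factor $\Gamma$ equals $1$ exactly when $X$ and $Y$ are Gaussian with proportional
covariance matrices. We do not claim that the left side of \eqref{two} exceeds
Toscani's $R(X,Y)$ for each log-concave pair. The right side shows, however, that its
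logarithm is always at least $\frac{\lambda\mu}{1+4C}\log R(X,Y)$.
\end{rem}

For several summands with a common covariance matrix we may again assume isotropy.
By \eqref{Pt}, Theorem \ref{fish3} applies to $X_1(t),\dots,X_m(t)$ with the same
constant for all $t>0$. Integrating it by means of \eqref{debruijn} gives our last
result, which contains \eqref{clt}.

\begin{thm}\label{ent3}
Let $X_1,\dots,X_m$ be independent random vectors in $\R^n$ with finite entropies, the
same covariance matrix, and $C(X_i)\le C<\infty$. Let $\sum a_i^2=1$ and
$\alpha=\sum a_i^4$. If the $X_i$ are identically distributed, or if $a_i^2=1/m$ for
all $i$, then
\[
D\Big(\sum_ia_iX_i\Big)\le\frac{2C\alpha}{1-\alpha+2C\alpha}\sum_ia_i^2\,D(X_i).
\]
\end{thm}

The constant is the one obtained in \cite{ABBN} for identically distributed variables
on the line.

\section{Conclusions}

The two main inequalities of \cite{Tos} depend on log-concavity in different ways.
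The inequality for $J$ can be sharpened within the log-concave class, but it already
fails for a mixture of two Gaussians. The strengthening of the entropy power
inequality needs only a Poincar\'e inequality for one of the summands, and it holds
with a relative entropy remainder and an asymptotically optimal constant that does not
depend on the dimension. The exact value of $c(\lambda,K)$ for fixed $\lambda$ and $K$
remains to be determined.

\end{document}
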